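\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Liouville theorems without radial symmetry]{Liouville theorems without radial symmetry\\ for a coupled Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
$$\begin{aligned}
-\Delta u &=|u|^{2q+2}u+\beta|v|^{q+2}|u|^q u,\\
-\Delta v &=|v|^{2q+2}v+\beta|u|^{q+2}|v|^q v
\end{aligned}$$
in $\R^n$ and in a halfspace, for all $n\ge1$, all $\beta\in\R$ and all Sobolev subcritical $p=2q+3>1$. Quittner proved a Liouville theorem for $n\le3$ and radial solutions such that $u,v,u+v,u-v$ change sign finitely many times. We remove both the symmetry assumption and the restriction on $n$. Only two of the four functions have to keep their sign, and only in a sequence of spherical shells with radii $R_k\to\infty$ and widths $d_k\gg R_k^{(n-1)(p-1)/(p+3)}$. In $\R^n$ this width cannot be reduced. (For $\beta=-1$ in $\R^2$ we need wider shells.) For $\beta>-1$ and $n\geq5$ we also exclude nontrivial nonnegative solutions at the exponent $p=(n-1)/(n-3)$, which separates the known nonexistence and existence results. As an application we obtain a priori estimates of radial nodal solutions in every dimension.

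\medskip
\noindent\textbf{Keywords.} Liouville theorem, nodal solution, elliptic system, a priori estimate

\medskip
\noindent\textbf{AMS Classification.} 35B53, 35B45, 35B05, 35J47, 35J61
\end{abstract}

\maketitle

\section{Introduction and main results}

Standing waves of two coupled Schr\"odinger equations lead to the problem
\begin{equation}\label{pert}
\begin{aligned}
&\left.\begin{aligned}
-\Delta u+\lambda u+\gamma v &=|u|^{2q+2}u+\beta|v|^{q+2}|u|^q u,\\
-\Delta v+\lambda v+\gamma u &=|v|^{2q+2}v+\beta|u|^{q+2}|v|^q v,
\end{aligned}\ \right\}\quad\hbox{in }\Omega,\\
&\ u=v=0\ \hbox{ on }\partial\Omega,
\end{aligned}
\end{equation}
where $\Omega\subset\R^n$ and $\lambda,\gamma,\beta\in\R$. Throughout the paper we assume
$$n\geq1,\qquad p:=2q+3\in(1,p_S),$$
where $p_S:=(n+2)/(n-2)$ for $n\ge3$ and $p_S:=\infty$ for $n\le2$. Constructions of solutions with prescribed nodal properties rely on a priori bounds, see \cite{BDW,LW,WW}. By rescaling, such bounds can be reduced to Liouville theorems for
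\begin{equation}\label{P}
\begin{aligned}
&\left.\begin{aligned}
-\Delta u &=|u|^{2q+2}u+\beta|v|^{q+2}|u|^q u,\\
-\Delta v &=|v|^{2q+2}v+\beta|u|^{q+2}|v|^q v,
\end{aligned}\ \right\}\quad\hbox{in }\Omega\in\{\R^n,\R^n_+\},\\
&\ u=v=0\ \hbox{ on }\partial\Omega,
\end{aligned}
\end{equation}
where $\R^n_+:=\{x:x_n>0\}$. All solutions $U=(u,v)$ are classical, with no restriction on their growth, and $U$ is called trivial if $U\equiv0$.

Nonnegative solutions of \eqref{P} in $\R^n$ are known to be trivial if $\beta\geq0$ (see \cite{GS,RZ}), and if $\beta>-1$ and $(n-3)p<n-1$ (see \cite{QS}, and \cite{DWW} for the cubic case). Bian and Yang \cite{BY} recently constructed nontrivial nonnegative solutions for $n\geq5$, $(n-1)/(n-3)<p<p_S$ and $\beta>-1$ close to $-1$. For $p=(n-1)/(n-3)$ they ruled out solutions which are periodic in one variable, and left the general case open.

For nodal solutions the closest result is due to Quittner \cite[Theorem~1]{Q}, who extended an earlier theorem from \cite{BDW}. He showed that if $n\le3$ and $\beta\ne-1$, then a radial or one-dimensional solution of \eqref{P} is trivial whenever each of the functions
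\begin{equation}\label{four}
u,\quad v,\quad u+v,\quad u-v
\end{equation}
changes sign finitely many times. He also treated the case $\beta=-1$, where constant solutions exist. For $n=p=3$ and bounded radial solutions, Li and Miyagaki \cite{LM} removed the conditions on $u\pm v$ if $\beta\geq-\eps_0$ with $\eps_0>0$ small; they also allow more than two components.

Our main result needs no symmetry and holds in all dimensions. To state it, put
\begin{equation}\label{kappa}
\kappa:=\frac{(n-1)(p-1)}{p+3},
\end{equation}
unless $\Omega=\R^2$ and $\beta=-1$. In that case, which we call \emph{exceptional}, put $\kappa:=(p-1)/(p+1)$. Since $p<p_S$, we always have $0\le\kappa<1$. A sequence of shells
$$A_k:=\{x\in\Omega: R_k<|x|<R_k+d_k\}$$
will be called \emph{wide} if
\begin{equation}\label{wide}
R_k\to\infty\qquad\hbox{and}\qquad d_k/R_k^\kappa\to\infty .
\end{equation}
A function \emph{keeps its sign} in $A_k$ if it is nonnegative or nonpositive in each connected component of $A_k$. (The set $A_k$ is connected unless $\Omega=\R$.) The sign may depend on $k$.

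\begin{theorem}\label{thm1}
Let $(u,v)$ be a solution of \eqref{P} and let $(A_k)$ be a wide sequence of shells. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\beta\le0$, and $u+v$, $u-v$ keep their sign in each $A_k$;
\item[(b)] $\beta\geq0$, and $u$, $v$ keep their sign in each $A_k$.
\end{itemize}
If $\beta\ne-1$, then $u\equiv v\equiv0$. If $\beta=-1$, then $v\equiv u$ or $v\equiv-u$, and $u$ is constant if $\Omega=\R^n$ with $n\geq2$, affine if $\Omega=\R$, and a multiple of $x_n$ if $\Omega=\R^n_+$.
\end{theorem}

Nothing is assumed between the shells. In particular, the theorem applies if the two functions do not change sign outside a ball, so it contains \cite[Theorem~1]{Q}. (For $\beta=-1$ the one-dimensional assertions of that theorem have to be understood for bounded solutions, because of the solution $u=v=x$.)

If $\beta>-1$, then it is often irrelevant which two functions are controlled.

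\begin{theorem}\label{thm2}
Let $\beta>-1$ and let $(u,v)$ be a solution of \eqref{P}. Assume either that
\begin{equation}\label{pstar}
(n-3)p\le n-1,
\end{equation}
or that $\Omega=\R^n$ and $(u,v)$ is radial. If two of the four functions \eqref{four} keep their sign in each shell of a wide sequence, then $u\equiv v\equiv0$.
\end{theorem}

For $n\le4$ condition \eqref{pstar} follows from $p<p_S$. Since equality is allowed in \eqref{pstar}, Theorem~\ref{thm2} settles the case left open in \cite{QS,BY}. Together with the existence result \cite[Theorem~1]{BY} quoted above, it gives the following characterization.

\begin{corollary}
The following are equivalent: {\rm(i)} for every $\beta>-1$, all nonnegative solutions of \eqref{P} in $\R^n$ are trivial; {\rm(ii)} $(n-3)p\le n-1$.
\end{corollary}

We next return to \eqref{pert}. For a radial function $w$, let $z(w)$ be the number of its sign changes as a function of $|x|$. The following estimate was proved in \cite[Theorem~2]{Q} for $n\le3$ under additional bounds on $z(u)$ and $z(v)$.

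\begin{theorem}\label{thm3}
Let $\Omega$ be $\R^n$ or a ball centered at the origin, $\lambda,\gamma\in\R$, $K\geq0$, and let ${\mathcal B}\subset\R$ be compact. Consider radial solutions of \eqref{pert} with $\beta\in{\mathcal B}$, $z(u+v)\le K$ and $z(u-v)\le K$. If $-1\in{\mathcal B}$, consider only those with $u\not\equiv\pm v$. Then these solutions are uniformly bounded in $L^\infty(\Omega)$.
\end{theorem}

The proofs of Theorems~\ref{thm1} and~\ref{thm2} compare two estimates of
$$M:=|U|^{(p-1)/2}+|\nabla U|^{(p-1)/(p+1)}.$$
The sign conditions give $M\le C/d_k$ on the middle sphere of $A_k$. This is incompatible with the following lower bound, which requires no sign condition.

\begin{proposition}\label{prop-lower}
Every nontrivial solution of \eqref{P} satisfies
$$\liminf_{r\to\infty}\ r^\kappa\sup\{M(x):x\in\Omega,\ |x|=r\}>0 .$$
\end{proposition}

Our last result concerns the optimality of the assumptions.

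\begin{proposition}\label{prop-opt}
Let $\Omega=\R^n$.

{\rm(i)} Let $\beta\in\R$, $K>0$, and let $\kappa$ be given by \eqref{kappa}. There are a nontrivial radial solution of \eqref{P} and shells $A_k$ with $R_k\to\infty$ and $d_k\geq KR_k^\kappa$ in which all four functions \eqref{four} keep their sign.

{\rm(ii)} If $\beta<-1$, then \eqref{P} has a nontrivial solution with $u,v,u+v\geq0$, and one with $u,-v,u-v\geq0$. Hence neither of the two sign conditions in {\rm(a)} can be omitted, even if conditions on $u$ and $v$ are added.
\end{proposition}

\begin{remark}\rm
(i) One might hope to replace our sign conditions by the assumption that the functions \eqref{four} have finitely many nodal domains. This is impossible for $n\geq3$. Among the screw-invariant solutions of $-\Delta w=|w|^{p-1}w$ in $\R^3$ constructed in \cite{AKW} there are solutions whose nodal set is a helicoid. They have two nodal domains, and $(w,0)$ solves \eqref{P} in $\R^n$ for every $n\geq3$.

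(ii) We do not know whether the assumption discussed in (i) suffices for $n=2$. Nor do we know whether \eqref{wide} is optimal in the exceptional case, or in $\R^n_+$ with $n\geq2$.

(iii) Several of our tools are borrowed. The doubling argument in Lemma~\ref{lem-loc} is from \cite{PQS}, and the reduction of the halfspace to the whole space follows an idea of \cite{DWW,DW}. Lemma~\ref{lem-coop} is known \cite{GS,RZ}; we include a short proof by moving spheres because the nonlinearity is not Lipschitz continuous for $q<0$. The test function in Lemma~\ref{lem-comp} is familiar from the theory of stable solutions, cf.~\cite{F}. Lemma~\ref{lem-end} starts from the method of \cite{QS} (a Pohozaev identity and Sobolev inequalities on spheres) and reaches the endpoint by means of potential estimates of Hedberg and Wolff type \cite{H,HW}. The monotone quantity behind Proposition~\ref{prop-lower} is a nonradial version of the energy given by a classical transformation of the Emden--Fowler equation, and it is used in the spirit of \cite{K}.
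\end{remark}

\section{Proofs}

We write the system in \eqref{P} as $-\Delta U=F(U)$, where $F=(F_1,F_2)=\nabla G$ and
$$G(U):=\frac1{p+1}\bigl(|u|^{p+1}+|v|^{p+1}+2\beta|uv|^{q+2}\bigr).$$
Since $F$ is locally H\"older continuous, solutions are of class $C^2$ up to the boundary. The system is invariant under the group generated by $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(u,-v)$, whose elements we call symmetries. We set
$$\omega:=\frac2{p-1},\qquad \sigma:=(p+1)\omega-n>0,\qquad \alpha:=n-p\omega=\omega-\sigma .$$
Balls and spheres are denoted by $B_r(x)$ and $S_r(x)$, and $C,c$ are positive constants which may change from line to line. Subtracting the two equations we get
\begin{equation}\label{Q}
-\Delta(u-v)=Q(u-v),\qquad Q:=\frac{|u|^{p-1}u-|v|^{p-1}v}{u-v}-\beta|uv|^quv,
\end{equation}
where $Q$ extends to a continuous function of $(u,v)$. By symmetry, $u+v$ solves an equation of the same type.

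We will use two standard facts. First, for each ball $B_d(x)$ there is a cut-off function $\psi$, compactly supported in $B_d(x)$, with $\psi=1$ in $B_{d/2}(x)$ and $|\nabla\psi|^2\le Cd^{-2}\psi^{4/(p+1)}$. By Young's inequality, for any function $f$ and $\eps>0$,
\begin{equation}\label{cut}
\int f^2|\nabla\psi|^2\le\eps\int|f|^{p+1}\psi^2+C_\eps d^{-\sigma}.
\end{equation}
Second, if $w\geq0$ is Lipschitz continuous and $-\Delta w\le Kw^p$ weakly in $B_d(x)$, then
\begin{equation}\label{moser}
\int_{B_d(x)}w^{p+1}\le Kd^{-\sigma}\quad\Longrightarrow\quad \sup_{B_{d/2}(x)}w\le C(K)d^{-\omega}.
\end{equation}
Indeed, after scaling to $d=1$ the potential $Kw^{p-1}$ is bounded in $L^{(p+1)/(p-1)}$, and $(p+1)/(p-1)>\max(1,n/2)$, so the De Giorgi--Moser estimate applies.

We also need two identities. Use polar coordinates $(r,\theta)$ with $\theta\in\Sigma:=S_1(0)\cap\Omega$, and let a dot denote $r\partial_r$. Then
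$$\ddot U+(n-2)\dot U+\Delta_\theta U+r^2F(U)=0.$$
(If $n=1$, then integrals over $\Sigma$ are sums and there are no angular derivatives.) Define the following functions of $r$:
$$N:=\int_\Sigma|\dot U|^2,\quad T:=\int_\Sigma|\nabla_\theta U|^2,\quad g:=r^2\int_\Sigma G(U),\quad h:=\int_\Sigma|U|^2,$$
$$E:=\frac12(N-T)+g,\qquad D:=\int_{B_r(0)\cap\Omega}|\nabla U|^2 .$$
Multiplying the equation by $\dot U$ and by $U$ and integrating over $\Sigma$ we obtain
\begin{equation}\label{basic}
\dot E=-(n-2)N+2g,\qquad \tfrac12\ddot h=N+T-(p+1)g-\tfrac{n-2}2\dot h .
\end{equation}
Put $P:=E+\frac n{2(p+1)}\dot h$ and $c_0:=\frac n{p+1}-\frac{n-2}2>0$. Then \eqref{basic} gives $\dot P+(n-2)P=c_0(N+T)$, which is the Pohozaev identity
\begin{equation}\label{poh}
c_0D=r^{n-2}P .
\end{equation}
Next put
\begin{equation}\label{am}
a:=\frac{2(n-1)}{p+3},\qquad m:=2a+2-n=n-a(p+1),\qquad Y:=E+\frac a2\dot h+\frac{am}2h .
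\end{equation}
If we compute $\dot Y+(n-2-m)Y$ from \eqref{basic}, then the coefficients of $N$, $g$ and $\dot h$ vanish, and we are left with
\begin{equation}\label{mono}
r\partial_r\bigl(r^{n-2-m}Y\bigr)=m\,r^{n-2-m}\bigl(T+a(n-2-a)h\bigr).
\end{equation}
For $\kappa$ given by \eqref{kappa} we have $a=\kappa\omega$ and $m=1-\kappa>0$. The proof of Proposition~\ref{prop-lower}, given later in this section, uses only \eqref{cut}, \eqref{poh} and \eqref{mono}.

A closed cone $\cC\subset\R^2$ will be called \emph{admissible} if there are $\xi\in\R^2$ and $c>0$ such that
$$\xi\cdot U\geq c|U|\quad\hbox{and}\quad\xi\cdot F(U)\geq c|U|^p\qquad\hbox{for all }U\in\cC .$$
If a solution $U$ takes values in such a cone, then $w:=\xi\cdot U$ satisfies
\begin{equation}\label{w}
c|U|\le w\le C|U|,\qquad cw^p\le-\Delta w\le Cw^p .
\end{equation}
If $\Omega=\R^n$, then testing \eqref{w} with a high power of a cut-off function gives
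\begin{equation}\label{mass}
\int_{B_R(y)}w^p\le CR^\alpha,\qquad y\in\R^n,\ R>0 .
\end{equation}
We say that $\cC$ has property $(L_n)$ if every bounded solution in $\R^n$ with values in $\cC$ is trivial. For $n\le2$ we have $\alpha<0$, so every admissible cone has this property.

\begin{lemma}\label{lem-loc}
Let $\cC$ be an admissible cone with property $(L_n)$ and let $K\geq0$. There is a constant $C$ such that, if $U$ solves \eqref{P}, $x\in\overline\Omega$, $d>0$ and
$$\dist(U,\cC)\le Kd^{-\omega}\quad\hbox{in }B_d(x)\cap\Omega,$$
then $M(x)\le C/d$. For radial solutions in $\R^n$ and $|x|\geq2d$, property $(L_n)$ is not needed.
\end{lemma}

\begin{proof}
By scaling we may take $d=1$, and by elliptic estimates it suffices to bound $|U|$ in $B_{1/2}(x)\cap\Omega$. Suppose that this bound fails along a sequence $U_k,x_k$. Let $y_k$ maximize $|U_k(y)|^{1/\omega}(1-|y-x_k|)$ over $\overline{B_1(x_k)\cap\Omega}$, and put
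\begin{equation}\label{resc}
\ell_k:=|U_k(y_k)|^{-1/\omega},\qquad V_k(y):=\ell_k^\omega U_k(y_k+\ell_ky).
\end{equation}
Then $s_k:=(1-|y_k-x_k|)/\ell_k\to\infty$ and $|V_k(0)|=1$. At points of its domain with $|y|\le s_k/2$ the function $V_k$ satisfies $|V_k|\le2^\omega$ and $\dist(V_k,\cC)\le K\ell_k^\omega\to0$. A subsequence therefore converges to a nontrivial bounded solution with values in $\cC$, either in $\R^n$ or in a halfspace with zero boundary values. The first possibility contradicts $(L_n)$. In the radial case $|y_k|/\ell_k\to\infty$, so the limit depends on one variable only, which contradicts $(L_1)$.

This proves the lemma for balls $B_d(x)\subset\Omega$. It remains to show that a bounded solution $U$ in $\R^n_+$ with values in $\cC$ is trivial. By the case already proved, $M(x)\le C/x_n$. Hence \eqref{w} implies $0\le-\Delta w\le Cx_n^{-2}w$ and $|\Delta U|\le Cx_n^{-2}w$. By the Harnack inequality, $w$ is comparable with $w(x)$ in $B_{x_n/2}(x)$, and the interior gradient estimate gives
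$$e(x):=|\nabla U(x)|^2+|U(x)|^{p+1}\le Cw(x)^2/x_n^2 .$$
Write $x=(x',x_n)$. Comparing $w$ with a radial harmonic function in $B_{x_n}(x)\setminus B_{x_n/2}(x)$ we get $\partial_nw(x',0)\geq cw(x)/x_n$. Consequently,
\begin{equation}\label{e}
e(x)\le C\min\bigl(\varphi(x'),x_n^{-n-\sigma}\bigr),\qquad\hbox{where }\varphi(x'):=|\partial_nU(x',0)|^2 .
\end{equation}
The vector field with components $\partial_jU\cdot\partial_nU-\delta_{jn}(\frac12|\nabla U|^2-G(U))$ is divergence free, and its $n$-th component equals $\varphi/2$ on the boundary. We test it with a cut-off function and apply the first bound in \eqref{e} for $x_n<\eps R$ and the second one for $x_n\geq\eps R$. This gives
$$I(R):=\int_{|x'|<R}\varphi\le\frac CR\int_{B_{2R}(0)\cap\Omega}e\le C\eps I(2R)+C_\eps R^{-1-\sigma}$$
(with $I:=\varphi$ if $n=1$). Since $\varphi$ is bounded, $I(R)=O(R^{n-1})$. Choosing $C\eps=2^{-n}$ and iterating we obtain $I(R)\le CR^{-1-\sigma}$. Thus $\varphi\equiv0$, and $U\equiv0$ by \eqref{e}.
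\end{proof}

\begin{lemma}\label{lem-coop}
If $\beta\geq0$, then $\cC_+:=\{u\geq0,\ v\geq0\}$ is admissible and has property $(L_n)$. The same is true of $\cC_0:=\{u\geq0,\ v=0\}$ for every $\beta\in\R$.
\end{lemma}

\begin{proof}
On $\cC_0$ the function $F$ does not depend on $\beta$, so it suffices to consider $\cC_+$. It is admissible with $\xi=(1,1)$, and we may assume $n\geq3$. Let $U\geq0$ be a nontrivial solution in $\R^n$. Each component is positive or identically zero, and a zero component is disregarded in what follows. Inequalities between vectors are understood componentwise. The Kelvin transform $U^\rho(x):=(\rho/|x|)^{n-2}U(\rho^2x/|x|^2)$ satisfies
\begin{equation}\label{kelvin}
-\Delta U^\rho=(\rho/|x|)^{n+2-(n-2)p}F(U^\rho)>F(U^\rho)\qquad\hbox{for }0<|x|<\rho .
\end{equation}
Let $Z_\rho$ be the subset of this punctured ball on which $U^\rho\geq U$ fails.

We claim that, for $\rho$ in a bounded set, $Z_\rho$ is empty as soon as its measure is small enough. Let $t\in[0,1]$ be the least number such that $U^\rho\geq(1-t)U$ in the punctured ball. Since $F$ is homogeneous and order preserving on $\cC_+$, we have $-\Delta(U-U^\rho)\le(1-(1-t)^p)F(U)\le Ct$. By Kato's inequality, $-\Delta(U-U^\rho)_+\le Ct\chi_{Z_\rho}$. The function $(U-U^\rho)_+$ is bounded and vanishes for $|x|=\rho$. Comparison with the Newtonian potential of $Ct\chi_{Z_\rho}$ therefore gives $(U-U^\rho)_+\le Ct|Z_\rho|^{2/n}$. As $U$ is locally bounded away from zero, we get $t\le Ct|Z_\rho|^{2/n}$, and the claim follows.

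In particular, $Z_\rho=\emptyset$ for small $\rho$. The set of all $\rho>0$ with $Z_\rho=\emptyset$ is closed in $(0,\infty)$. If $\rho_0$ belongs to it, then $U^{\rho_0}>U$ for $0<|x|<\rho_0$ by \eqref{kelvin}, so $|Z_\rho|\to0$ as $\rho\to\rho_0$. Hence this set is also open, and $Z_\rho=\emptyset$ for all $\rho$. Evaluating $U^\rho\geq U$ on the unit sphere we obtain $|U(y)|\geq c|y|^{-(n-2)/2}$ for $|y|>1$. This contradicts \eqref{mass}, because $\omega>(n-2)/2$.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $\beta\le0$. There is a constant $C$ such that, if $U$ solves \eqref{P}, $x\in\overline\Omega$, $d>0$ and $u>|v|$ in $B_d(x)\cap\Omega$, then $M(x)\le C/d$.
\end{lemma}

\begin{proof}
Put $O:=B_d(x)\cap\Omega$. Testing \eqref{Q} with $\phi^2/(u-v)$ we get $\int_OQ\phi^2\le\int_O|\nabla\phi|^2$ for $\phi\in C_c^\infty(O)$, and by density for all $\phi\in H^1_0(O)$. Take $\phi=v_+\psi$ with $\psi$ as in \eqref{cut}. The equation for $v$ gives
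$$\int_OQv_+^2\psi^2\le\int_O|\nabla(v_+\psi)|^2=\int_OF_2(U)v_+\psi^2+\int_Ov_+^2|\nabla\psi|^2 .$$
At points where $u>v>0$ we have $Q\geq pv^{p-1}$ and $F_2(U)\le v^p$, since $\beta\le0$. Therefore
$$(p-1)\int_Ov_+^{p+1}\psi^2\le\int_Ov_+^2|\nabla\psi|^2 .$$
The same argument applies to $(u,-v)$. Extending $v$ by zero outside $\Omega$ and using \eqref{cut}, we obtain $\int_{B_{d/2}(x)}|v|^{p+1}\le Cd^{-\sigma}$. By Kato's inequality and $\beta\le0$, the extension satisfies $-\Delta|v|\le|v|^p$ weakly. Now \eqref{moser} shows that $\dist(U,\cC_0)=|v|\le Cd^{-\omega}$ in $B_{d/4}(x)\cap\Omega$. The assertion follows from Lemmas~\ref{lem-loc} and~\ref{lem-coop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $\kappa<1$, we may assume $d_k\le R_k$. Let $r_k:=R_k+d_k/2$. If
\begin{equation}\label{goal}
M(x)\le C/d_k\qquad\hbox{for all }x\in\Omega\hbox{ with }|x|=r_k,
\end{equation}
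where $C$ is independent of $k$, then $U\equiv0$ by \eqref{wide} and Proposition~\ref{prop-lower}. Fix such a point $x$. The set $O:=B_{d_k/2}(x)\cap\Omega$ is a connected subset of $A_k$.

In case (b), after applying a symmetry we have $U\in\cC_+$ in $O$. Hence \eqref{goal} follows from Lemmas~\ref{lem-loc} and~\ref{lem-coop}.

In case (a), assume first $u\not\equiv v$ and $u\not\equiv-v$. By \eqref{Q} and unique continuation for linear equations with locally bounded potential, neither of the functions $u\pm v$ vanishes identically in $O$. By the strong maximum principle they have no zeros there. After applying a symmetry we have $u>|v|$ in $O$, and \eqref{goal} follows from Lemma~\ref{lem-comp}.

Finally, let $v\equiv\pm u$ in case (a). Then $u$ keeps its sign in each $A_k$ and $-\Delta u=(1+\beta)|u|^{p-1}u$. If $\beta>-1$, then we apply case (b), with zero coupling, to $((1+\beta)^{1/(p-1)}u,0)$. If $\beta<-1$, then $|u|$, extended by zero outside $\Omega$, satisfies $\Delta|u|\geq c|u|^p$ in $\R^n$. It therefore vanishes by the Keller--Osserman estimate, see \cite{B}. If $\beta=-1$, then $u$ is harmonic, hence affine if $\Omega=\R$. In the other cases the maximum principle shows that $u$ does not change sign in $B_{r_k}(0)\cap\Omega$ for any $k$, so it does not change sign in $\Omega$. Such a harmonic function is constant if $\Omega=\R^n$, and a multiple of $x_n$ if $\Omega=\R^n_+$.
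\end{proof}

\begin{lemma}\label{lem-end}
If \eqref{pstar} holds, then every admissible cone has property $(L_n)$.
\end{lemma}

\begin{proof}
We may assume $n\geq3$. Suppose that $U$ is a nontrivial bounded solution in $\R^n$ with values in the cone, and let $w>0$ be as in \eqref{w}. Put
$$d\mu:=w^p\,dx,\qquad H_y(R):=\int_{B_R(y)}w^{p+1}\le CR^n .$$

\emph{Step 1: a gradient bound.} By \eqref{mass} we have $\inf w=0$. The Riesz representation theorem gives $w=\Gamma*(-\Delta w)$, where $\Gamma$ is the Newtonian kernel. Hence
\begin{equation}\label{riesz}
w(x)\geq c\int|x-y|^{2-n}\,d\mu(y).
\end{equation}
The harmonic function $U-\Gamma*F(U)$ is bounded in modulus by $Cw$, so it is a constant, and this constant is zero. Given $R>0$, let $f_R(x):=\sup_{0<s\le R}s^{-n}\mu(B_s(x))$. Splitting the following integral at $|x-y|=s\in(0,R]$ and using \eqref{riesz}, we get
$$|\nabla U(x)|\le C\int|x-y|^{1-n}\,d\mu(y)\le C\bigl(sf_R(x)+w(x)/s\bigr).$$
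The choice $s=\min(R,\sqrt{w/f_R})$ gives $|\nabla U|^2\le C(wf_R+R^{-2}w^2)$. Set $\Psi:=f_R^{(p+1)/p}$. By Young's inequality, for every $\eps\in(0,1]$,
\begin{equation}\label{hed}
e_R:=|\nabla U|^2+R^{-2}w^2\le\eps\Psi+C_\eps\bigl(w^{p+1}+R^{-n-\sigma}\bigr).
\end{equation}
The Hardy--Littlewood maximal theorem in $L^{(p+1)/p}$ and \eqref{hed} with $\eps=1$ imply
\begin{equation}\label{max}
\int_{B_{2R}(y)}\Psi\le CH_y(4R),\qquad\int_{B_{2R}(y)}e_R\le C\bigl(H_y(4R)+R^{-\sigma}\bigr).
\end{equation}

\emph{Step 2: a conditional contraction.} We show that for every $\eta>0$ there are $\delta,C_\eta>0$ such that, for all $y\in\R^n$, $R>0$ and $\tau\geq0$, the inequality
\begin{equation}\label{small}
\int_{B_{2R}(y)}(w-\tau)_+^p\le\delta R^\alpha
\end{equation}
implies
\begin{equation}\label{contr}
H_y(R)\le\eta H_y(4R)+C_\eta\bigl(R^{-\sigma}+\tau R^\alpha\bigr).
\end{equation}
We omit the center $y$ from the notation and write $\tilde w:=(w-\tau)_+$. By Chebyshev's inequality there is $r\in(R,2R)$ such that
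\begin{equation}\label{good}
R\int_{S_r}f\le5\int_{B_{2R}}f\qquad\hbox{for each }f\in\{\Psi,\ e_R,\ w^p,\ \tilde w^p\}.
\end{equation}
Using \eqref{w}, the identity \eqref{poh} centered at $y$, and then \eqref{hed}, \eqref{good} and \eqref{max}, we obtain
\begin{equation}\label{H1}
\begin{aligned}
H(R)&\le C\int_{B_r}w(-\Delta w)\le C\int_{B_r}|\nabla U|^2+C\int_{S_r}w|\nabla w|\\
&\le CR\int_{S_r}(e_R+w^{p+1})\le C\eps H(4R)+C_\eps\Bigl(R\int_{S_r}w^{p+1}+R^{-\sigma}\Bigr).
\end{aligned}
\end{equation}
Assumption \eqref{pstar} means precisely that $H^1(S_1)$ embeds into $L^{2p}(S_1)$. By the H\"older and Sobolev inequalities, \eqref{small} and \eqref{good},
$$\int_{S_r}\tilde w^{p+1}\le\Bigl(\int_{S_r}\tilde w^p\Bigr)^{\frac{p-1}p}\Bigl(\int_{S_r}\tilde w^{2p}\Bigr)^{\frac1p}
\le C(\delta R^{\alpha-1})^{\frac{p-1}p}R^{\frac{n-1}p-(n-3)}\int_{S_r}e_R .$$
The powers of $R$ on the right cancel. Since $w^{p+1}\le2^{p+1}\tilde w^{p+1}+2\tau w^p$, estimates \eqref{good}, \eqref{max} and \eqref{mass} yield
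$$R\int_{S_r}w^{p+1}\le C\delta^{\frac{p-1}p}\bigl(H(4R)+R^{-\sigma}\bigr)+C\tau R^\alpha .$$
We insert this into \eqref{H1} and choose first $\eps$ and then $\delta$ small. This proves \eqref{contr}.

\emph{Step 3: an estimate over all scales.} Let $\rho_j:=4^j$ and $L:=\rho_i$, where $i$ is a large integer. By \eqref{riesz} we have $w(x)\geq c\sum_{j=0}^{i}\rho_j^{2-n}\mu(B_{4\rho_j}(x))$, hence
$$w(x)^p\geq c\sum_{j=0}^i\rho_j^{(2-n)p}\mu(B_{4\rho_j}(x))^p
\geq c\sum_{j=0}^i\rho_j^{(2-n)p}\int_{B_{\rho_j}(x)}\mu(B_{2\rho_j}(y))^{p-1}\,d\mu(y).$$
Integrate over $x\in B_{2L}(0)$ and use Fubini's theorem. Since $n+(2-n)p=-\alpha(p-1)$, we obtain
\begin{equation}\label{wolff}
\int_{B_L(0)}\sum_{j=0}^i\bigl(\rho_j^{-\alpha}\mu(B_{2\rho_j}(y))\bigr)^{p-1}\,d\mu(y)\le C\mu(B_{2L}(0))\le CL^\alpha .
\end{equation}

\emph{Step 4: conclusion.} Fix an integer $K\geq\max(2,2\omega/\sigma)$, put $\eta:=4^{-2K(n+\sigma)}$, and take $\delta$ from Step~2. From now on the constants may depend on these choices, but not on $i$ or $y$. Let $J:=\lfloor i/K\rfloor$ and $\rho:=\rho_{i-J}\geq L^{1-1/K}$. Let $X$ be the set of those $y\in B_L(0)$ for which $\mu(B_{2\rho_j}(y))>\delta\rho_j^\alpha$ holds for at least $J/2$ of the indices $j=i-J,\dots,i-1$. By \eqref{wolff},
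$$\mu(X)\le CL^\alpha/J .$$

Let $y\in B_L(0)\setminus X$. For at least $J/2$ of these indices we can apply \eqref{contr} with $R=\rho_j$ and $\tau=0$. For the others we use $H_y(\rho_j)\le H_y(\rho_{j+1})$. Since $\eta^{J/2}\le CL^{-n-\sigma}$, this gives
$$H_y(\rho)\le\eta^{J/2}H_y(L)+C\rho^{-\sigma}\le C\rho^{-\sigma}.$$
By \eqref{moser}, it follows that $w\le\tau:=C\rho^{-\omega}$ on $B_L(0)\setminus X$. Therefore
$$\int_{B_L(0)}(w-\tau)_+^p\le\mu(X)\le CL^\alpha/J,$$
and \eqref{small} holds with $y=0$ and $R=L/4$ for all large $i$. As $\tau L^\alpha\le CL^{-\sigma+\omega/K}\le CL^{-\sigma/2}$, estimate \eqref{contr} gives
$$H_0(\rho_{i-1})\le\eta H_0(\rho_i)+C\rho_i^{-\sigma/2}\qquad\hbox{for all large }i .$$
We iterate this inequality, using $\eta<4^{-n}$ and $H_0(R)\le CR^n$, and arrive at $H_0(\rho_i)\le C\rho_i^{-\sigma/2}\to0$. This contradicts $w>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
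We first check that $\cC_1:=\{u\geq0,\ u\geq v\}$ is admissible. Take $\xi=(1,-s)$ with $s\in(0,1)$, so that $\xi\cdot U\geq c|U|$ on $\cC_1$.

Let $\beta\geq0$. If $v\le0\le u$, then $\xi\cdot F\geq u^p+s|v|^p$. If $0\le v\le u$, then $\xi\cdot F\geq(1-s(1+\beta))u^p$. Hence any small $s$ will do.

Let $-1<\beta<0$. If $0\le v\le u$, then $F_1\geq F_2$, so $\xi\cdot F\geq(1-s)F_1\geq(1-s)(1+\beta)u^p$. If $v\le0\le u$, then the inequality $(u^{q+1}-|v|^{q+1})(u^{q+2}-|v|^{q+2})\geq0$ shows that $F_1-F_2\geq(1+\beta)(u^p+|v|^p)$. Hence any $s$ close to $1$ will do.

Now let $x$ and $O$ be as in the proof of Theorem~\ref{thm1}. The values of $U$ in $O$ lie in a sector of opening at most $3\pi/4$ bounded by two of the lines $u=0$, $v=0$, $u=\pm v$. A suitable symmetry maps this sector into $\cC_1$. If \eqref{pstar} holds, then \eqref{goal} follows from Lemmas~\ref{lem-loc} and~\ref{lem-end}. If $U$ is radial, then it follows from the last assertion of Lemma~\ref{lem-loc}, because $|x|\geq d_k$. In both cases $U\equiv0$.
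\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We follow the proof of \cite[Theorem~2]{Q}. Suppose that $|U_k(x_k)|\to\infty$ for solutions $U_k$ as in the theorem, with parameters $\beta_k\to\beta\in{\mathcal B}$. Define $y_k$, $\ell_k$ and $V_k$ as in \eqref{resc}, and put $t_k:=|y_k|/\ell_k$. Along a subsequence, $V_k$ converges to a nontrivial bounded solution $V$ of the system in \eqref{P}. If $t_k$ stays bounded, then a translate of $V$ is radial in $\R^n$. If $t_k\to\infty$, then $V$ is a solution on a line, or on a half-line with zero boundary value. The sum and the difference of the components of $V$ change sign at most $K$ times. We apply Theorem~\ref{thm1} if $\beta\le0$ and Theorem~\ref{thm2} if $\beta>0$. It follows that $\beta=-1$, the half-line does not occur, and $V=(b,\pm b)$ with a constant $b\ne0$.

Changing the signs of $v$ and $\gamma$ if necessary, we may assume $V=(b,b)$. Let $\zeta_k(r)$ be the value of $u_k-v_k$ at $|x|=\ell_kr$. By assumption $\zeta_k\not\equiv0$. As in \eqref{Q}, the function $Z_k:=r^{(n-1)/2}\zeta_k$ solves
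$$Z_k''+\Bigl(Q_k-\frac{(n-1)(n-3)}{4r^2}\Bigr)Z_k=0,$$
where $Q_k\to(p+1)|b|^{p-1}$ uniformly on $[t_k+L,t_k+2L]$ for each fixed $L>0$. If first $L$ and then $k$ are chosen large, then the coefficient of $Z_k$ exceeds $|b|^{p-1}$ on this interval, and the Sturm comparison theorem provides more than $K$ zeros of $Z_k$. These zeros are simple, which contradicts $z(u_k-v_k)\le K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Assume that there are radii $r_k\to\infty$ such that
\begin{equation}\label{o}
|U|=o(r_k^{-\kappa\omega}),\qquad|\nabla U|=o(r_k^{-\kappa(\omega+1)})\qquad\hbox{uniformly for }|x|=r_k .
\end{equation}
We have to show $U\equiv0$. Notice that $|\dot h|\le N+h$. Outside the exceptional case, \eqref{o} gives $h=o(r_k^{-2a})$ and $N+T+|g|=o(r_k^{2m-2a})$ at $r=r_k$. Since $2m-2a=m+2-n$, we then have
\begin{equation}\label{PY}
r_k^{n-2-m}\bigl(|P(r_k)|+|Y(r_k)|\bigr)\to0 .
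\end{equation}

\emph{Case A: $n\geq3$, or $\Omega=\R^2_+$.} If $n\geq3$, then $0<a<n-2$, $n-2-m=2(n-2-a)>0$, and $Y$ is bounded near $r=0$. If $\Omega=\R^2_+$, then $T\geq h$ by the Poincar\'e inequality on the half-circle, $a,m<1$, and $Y=O(r^2)$ near $r=0$. In both cases $T+a(n-2-a)h\geq ch$, and $r^{n-2-m}Y\to0$ as $r\to0$. Integrating \eqref{mono} and using \eqref{PY} we obtain $h\equiv0$.

\emph{Case B: $n=1$, or the exceptional case.} If $n=1$, then $\frac12|U'|^2+G(U)$ is constant, and this constant is zero by \eqref{o}. Hence $E\equiv0$, and \eqref{o} also gives $r_k^{-1}\dot h(r_k)\to0$. In the exceptional case $\kappa(\omega+1)=1$, so $N,T,g,h$ tend to zero along $r_k$. In both cases \eqref{poh} yields $D(r_k)\to0$. Thus $U$ is constant, and it vanishes by \eqref{o}.

\emph{Case C: $\Omega=\R^2$ and $\beta\ne-1$.} Here $m=2a$. Suppose $U\not\equiv0$. Then $U$ is not constant, so $D(r_*)>0$ for some $r_*\geq1$. Let $\bar r\geq r_*$ be a number to be fixed later, and let $R:=r_k>2\bar r$ with $k$ large. The constants below depend neither on $\bar r$ nor on $k$, and all balls are centered at the origin.

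Since $\beta\ne-1$, the function $F$ has no zero on the unit circle. Approximate it there by a smooth function and extend the latter homogeneously of degree one. We get a Lipschitz map $\Phi:\R^2\to\R^2$ with $\Phi(0)=0$ and $\Phi(U)\cdot F(U)\geq c|U|^{p+1}$. Let $1\le r\le R$, and let $\psi$ be the cut-off function of $B_{2r}$ from \eqref{cut}. Multiply the system by $\Phi(U)\psi^2$ and integrate over $B_R$:
$$c\int_{B_R}|U|^{p+1}\psi^2\le C\int_{B_R}\bigl(|\nabla U|^2\psi^2+|U|^2|\nabla\psi|^2\bigr)+C\int_{S_R}|U||\nabla U| .$$
By \eqref{o}, the last term is $o(R^{1-2a-\kappa})=o(1)$. Hence \eqref{cut} gives
$$1+\int_{B_r}|U|^{p+1}\le C\bigl(1+D(\min(2r,R))\bigr).$$
Put $\nu_k:=\max_{\bar r\le r\le R}r^{-m}D(r)$. For $r\in[\bar r,R]$ the last expression is at most $C\nu_kr^m$, because $D\geq D(r_*)$ on this interval. By H\"older's inequality,
$$\int_{r/2}^rh(s)\frac{ds}s\le\frac4{r^2}\int_{B_r}|U|^2\le Cr^{-\frac4{p+1}}\Bigl(1+\int_{B_r}|U|^{p+1}\Bigr)\le C\nu_kr^{m-\frac4{p+1}} .$$
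Summing over $r=2^{-j}R\geq\bar r$, $j\geq0$, we obtain
\begin{equation}\label{hint}
\int_{\bar r}^Rs^{-m}h(s)\frac{ds}s\le C\eps\nu_k,\qquad\hbox{where }\eps:=\bar r^{-4/(p+1)} .
\end{equation}

By \eqref{poh} and \eqref{am} we have $Y=c_0D+c_1\dot h+a^2h$ with $c_1:=\frac a2-\frac1{p+1}$. The right-hand side of \eqref{mono} is at least $-ma^2r^{-m}h$. Integrating from $s$ to $R$ and using \eqref{PY} and \eqref{hint}, we get
$$s^{-m}\bigl(c_0D(s)+c_1\dot h(s)\bigr)\le o(1)+C\eps\nu_k,\qquad\bar r\le s\le R,$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $s$. Fix a nonnegative $\chi\in C_c^\infty((1,2))$, $\chi\not\equiv0$. Given $r\in[\bar r,R/2]$, multiply the last inequality by $\chi(s/r)/s$ and integrate in $s$. After an integration by parts, the term containing $\dot h$ is bounded in modulus by $C\eps\nu_k$, due to \eqref{hint}. Since $D$ is nondecreasing, we conclude that
$$r^{-m}D(r)\le o(1)+C\eps\nu_k .$$
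For $r\in[R/2,R]$ the same bound follows directly from \eqref{poh} and \eqref{PY}. Thus $\nu_k\le o(1)+C\eps\nu_k$. If $\bar r$ is so large that $C\eps\le1/2$, then $\nu_k\to0$. This contradicts $\nu_k\geq\bar r^{-m}D(\bar r)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-opt}]
(i) Let $w$ be the radial solution of $-\Delta w=|w|^{p-1}w$ in $\R^n$ with $w(0)=1$. With $a,m$ from \eqref{am}, put $s:=r^m/m$ and $W(s):=r^aw(r)$. Then
$$W''+\bigl(|W|^{p-1}-bs^{-2}\bigr)W=0,\qquad b:=a(n-2-a)/m^2 .$$
The function $e:=\frac12(W')^2+\frac1{p+1}|W|^{p+1}$ satisfies $e'=bs^{-2}WW'\le Cs^{-2}(1+e)$. Hence $W$ is bounded on $[1,\infty)$, and by the Sturm comparison theorem the distances between its zeros there are bounded below. Since $dr/ds=r^\kappa$, there are shells with $R_k\to\infty$ and $d_k\geq cR_k^\kappa$ in which $w\ne0$. Replacing $w(x)$ by $\ell^{-\omega}w(x/\ell)$ multiplies $d_k/R_k^\kappa$ by $\ell^{1-\kappa}$. For large $\ell$ the pair $(w,0)$ then has the required properties.

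(ii) For $2\pi$-periodic $u\in H^1_{loc}(\R)$ put $u^*:=u(\cdot+\pi)$. We maximize $\int_0^{2\pi}G(u,u^*)$ subject to $\int_0^{2\pi}(u')^2\le1$. The constraint bounds the oscillation of $u$, and $G(1,1)<0$. Hence the functional tends to $-\infty$ as the mean of $u$ tends to $\pm\infty$, and a maximizer $u$ exists. The maximum is positive, as functions vanishing on $[\pi,2\pi]$ show. Replacing $u$ by $|u|$ we may assume $u\geq0$. The Euler--Lagrange equation reads $-\nu u''=F_1(u,u^*)$, and testing it with $u$ gives $\nu>0$. A shift by $\pi$ yields $-\nu(u^*)''=F_2(u,u^*)$. Therefore $(u,\pm u^*)(\sqrt\nu\,x_1)$ are the required solutions in $\R^n$.
\end{proof}

\end{document}
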